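\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Oldtheorem}{Theorem}
\renewcommand{\theOldtheorem}{\Alph{Oldtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bohr sets of polylogarithmic rank in sumsets of homomorphic images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group and let $\phi_1,\dots,\phi_d$ be endomorphisms of $G$, not necessarily commuting, such that the images of $\phi_1,\phi_2,\phi_3$ have index at most $m$. We prove the following, where every Bohr set has radius $1$.
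\begin{enumerate}
\item If $\sum_j\phi_j=0$ and $A\subset G$ has upper Banach density $\delta>0$, then $\sum_j\phi_j(A)$ contains a Bohr set of rank $O(\log^{O(1)}(2/\delta)+\log m)$.
\item If a subfamily of the $\phi_j$ containing $\phi_1$ sums to $0$, then every partition of $G$ into $r$ sets has a class $A_i$ for which $\sum_j\phi_j(A_i)$ contains a Bohr set of rank $(2r)^{O(1)}\log(2m)$.
\item If $B,C\subset G$ have upper Banach density at least $\delta$, then every such partition has a class for which $B+C+A_i$ contains a Bohr set of rank $O(\log^{18}(2r/\delta))$.
\end{enumerate}
This proves two conjectures and answers two questions of Griesmer, Le and L\^e. The dependence on $\delta$ and $r$ is optimal apart from the exponents. The main new tool says that a threefold sumset contains a Bohr neighborhood of polylogarithmic rank of each of its popular elements.
\end{abstract}

\maketitle

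\section{Introduction}

Let $G$ be an abelian group. Given a finite set $\Lambda$ of characters of $G$ and $\eta>0$, the \emph{Bohr set} with frequencies $\Lambda$ and \emph{radius} $\eta$ is
\[
B(\Lambda;\eta)=\{x\in G: |\chi(x)-1|<\eta\text{ for all }\chi\in\Lambda\}.
\]
Its \emph{rank} is $|\Lambda|$, and we call it a Bohr-$(k,\eta)$ set if $|\Lambda|\le k$. The \emph{upper Banach density} $d^*(A)$ of $A\subset G$ is the largest value of $\lambda(1_A)$ over invariant means $\lambda$ on $G$. We study when a sumset $\phi_1(A)+\dots+\phi_d(A)$ must contain a Bohr set, and how small the rank can be. Radius can be traded for rank (Lemma \ref{lem:bohr}), so we state our results with radius $1$.

\subsection{Previous results in $\Z$ and in finite groups}
Bogolyubov \cite{Bo} found a Bohr set in $A+A-A-A$ whenever $A\subset\Z$ has $d^*(A)=\delta>0$. Two summands do not suffice: K\v{r}\'i\v{z} \cite{Kr} constructed such a set for which $A-A$ contains no Bohr set. Whether every finite partition of $\Z$ has a class for which $A_i-A_i$ contains a Bohr set is Katznelson's question \cite{Ka}. For three summands, Bergelson and Ruzsa \cite{BR} proved that $s_1A+s_2A+s_3A$ contains a Bohr set if the $s_j$ are nonzero integers with sum $0$.

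In finite groups, Sanders \cite{Sa1} obtained rank $O(\log^4(2/\delta))$ in Bogolyubov's theorem. The exponent was recently lowered to $3$ by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}. The method of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask \cite{BS}, yields polylogarithmic rank for three summands with integer coefficients. Density increment arguments of this kind use that the coefficients commute. Otherwise the rank is multiplied by a constant at every step; see the discussion in \cite{Pi}.

\subsection{Previous results in general groups}
Griesmer \cite{Gr} extended the Bergelson--Ruzsa theorem to countable abelian groups and more summands, keeping integer coefficients. Le and L\^e \cite{LL} treated commuting endomorphisms of compact groups. Griesmer, Le and L\^e then proved the following.

\begin{Oldtheorem}[{\cite[Theorems 1.2, 1.4 and 1.7]{GLL}}]\label{thm:GLL}
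Let $G$ be an abelian group, countable in (i) and (iii). Let $\phi_1,\phi_2,\phi_3$ be commuting endomorphisms with images of finite index, and let $G=\bigcup_{i=1}^rA_i$ be a partition. Each of the following sets contains a Bohr set whose rank and radius depend only on the densities, indices and number of classes involved:
\begin{enumerate}[label=(\roman*)]
\item $\phi_1(A)+\phi_2(A)+\phi_3(A)$, if $\phi_1+\phi_2+\phi_3=0$ and $d^*(A)>0$;
\item $\phi_1(A_i)+\phi_2(A_i)-\phi_2(A_i)$, for some $i$;
\item $B+C+A_i$, for some $i$, if $d^*(B),d^*(C)>0$.
\end{enumerate}
\end{Oldtheorem}

Their bounds are of tower type in (i), come from the Hales--Jewett theorem in (ii), and are polynomial in (iii). Part (iii) strengthens a theorem of Bergelson, Furstenberg and Weiss \cite{BFW}.

They asked whether commutativity can be dropped \cite[Question 11.1]{GLL}, and whether the rank in (iii) can be $O((r/d^*(B)d^*(C))^{1/3})$ \cite[Question 11.2]{GLL}. They also conjectured that (i) and (ii) extend, with uniform bounds, to any $d\ge3$ endomorphisms with finite index images of any abelian group. The hypothesis is that all of the endomorphisms sum to $0$ in the density case \cite[Conjecture 11.5]{GLL}, and that some nonempty subfamily does in the partition case \cite[Conjecture 11.6]{GLL}.

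Recently Bienvenu, Griesmer, Le and L\^e \cite{BGLL} removed commutativity from (ii), by showing that any central set can serve as $A_i$. Their statement gives no bound on the rank or radius, and they leave the question for (i) open.

\subsection{New results}
We prove both conjectures and answer both questions. Throughout, implied constants and $c_0$ are absolute. In the first theorem the homomorphisms may go between different groups, which we need for the second.

\begin{theorem}\label{thm:density}
Let $H,G$ be abelian groups, let $d\ge3$, and let $\phi_1,\dots,\phi_d:H\to G$ be homomorphisms with $\phi_1+\dots+\phi_d=0$. Suppose that $[G:\phi_j(H)]\le m$ for $j=1,2,3$, and put $G_0=\phi_1(H)\cap\phi_2(H)\cap\phi_3(H)$. If $A\subset H$ has $d^*(A)\ge\delta>0$, then
\[
\phi_1(A)+\dots+\phi_d(A)\supset G_0\cap B(\Lambda;1)\qquad\text{for some }\Lambda\subset\wh G\text{ with }|\Lambda|\ll\log^{c_0}(2/\delta).
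\]
In particular, the sumset contains a Bohr-$(k,1)$ set with $k\ll\log^{c_0}(2/\delta)+\log m$.
\end{theorem}

\begin{theorem}\label{thm:partition}
Let $\phi_1,\dots,\phi_d$ be endomorphisms of an abelian group $G$, where $d\ge3$ and $[G:\phi_j(G)]\le m$ for $j=1,2,3$. Suppose that $\sum_{j\in S}\phi_j=0$ for some $S\subset\{1,\dots,d\}$ with $1\in S$. Then for every partition $G=\bigcup_{i=1}^rA_i$ there is an $i$ such that
\[
\phi_1(A_i)+\dots+\phi_d(A_i)
\]
contains a Bohr-$(k,1)$ set with $k\le(2r)^{O(1)}\log(2m)$.
\end{theorem}

\begin{theorem}\label{thm:BCA}
Let $G$ be an abelian group and let $B,C\subset G$ have positive upper Banach density. For every partition $G=\bigcup_{i=1}^rA_i$ there is an $i$ such that $B+C+A_i$ contains a Bohr-$(k,1)$ set with
\[
k\ll\log^{18}\Bigl(\frac{2r}{d^*(B)d^*(C)}\Bigr).
\]
\end{theorem}

\begin{remark}\
\begin{itemize}
\item Nothing is assumed about the images of $\phi_4,\dots,\phi_d$, and the bounds do not depend on $d$. By K\v{r}\'i\v{z}'s example, two images of finite index are not enough in Theorem \ref{thm:density}.
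\item The bounds have the right shape. If a Bohr-$(k,1)$ set in $\Z$ lies in $n\Z$, then $n\le8^k$ by the pigeonhole principle. So $A=q\Z$ with coefficients $(m,m,-2m)$ forces $k\ge\log_8(qm)$ in Theorem \ref{thm:density}. In Theorem \ref{thm:partition}, the coefficients $(m,-m,m)$ and the classes $A_i=2^{i-1}(2\Z+1)$ for $i<r$, $A_r=2^{r-1}\Z$ force $k\ge\log_8(2^{r-1}m)$. In Theorem \ref{thm:BCA}, take $B=C=r\Z$ and the residue classes modulo $r$.
\item We do not determine the best exponents. The proof gives $c_0=18\cdot600^2$. The value $c_0=1$ would imply the polynomial Bogolyubov conjecture.
\end{itemize}
\end{remark}

All three theorems rest on a version of Bogolyubov's theorem in which the center of the Bohr set is prescribed.

\begin{theorem}\label{thm:popular}
Let $K$ be a compact abelian group and let $f_1,f_2,f_3:K\to[0,1]$ be measurable. If $f_1*f_2*f_3(0)\ge\delta>0$, then $f_1*f_2*f_3$ is positive on a Bohr-$(k,1)$ set with $k\ll\log^{18}(2/\delta)$.
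\end{theorem}

The usual Fourier argument gives a rank polynomial in $1/\delta$ here. The Kelley--Meka method gives polylogarithmic rank, but around a point that one does not control.

\subsection{Main ideas of the proofs}\

\textbf{Theorem \ref{thm:popular}.} The Kelley--Meka method shows that the convolution of two functions is rarely zero, provided that neither has a density increment on a Bohr set. We must arrange this for two different sets at once, in a place where the third set is dense. (A related problem is solved in \cite{JLLOS} by decomposing the sets.) We regard the third set as defining an operator between the first two, and localize it to a translate of a Bohr set on which its norm is almost maximal. The squares of the top singular vectors then have no density increment.

\textbf{Theorem \ref{thm:density}.} We never iterate the $\phi_j$, so commutativity plays no role. Two applications of the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} give a quasipolynomial proportion of solutions to $\sum\phi_j(x_j)=0$. Theorem \ref{thm:popular} turns this count into a Bohr set. To move between a discrete group and its Bohr compactification we use the extremal means and Radon--Nikodym densities of \cite{GLL}.

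\textbf{Theorem \ref{thm:partition}.} We show that, for an arbitrary endomorphism $T$, the monochromatic triples $y,z,y+Tz$ have density $\exp(-r^{O(1)})$ for some color. We then apply Theorem \ref{thm:density} to the group that parametrizes them. For integer coefficients, counts of this quality go back to Cwalina and Schoen \cite{CwS} and were improved by Sanders \cite{Sa2}. Our argument shares its color-repetition scheme with these papers and with \cite{CP}.

\subsection{Outline of the article}
Section \ref{sec:background} collects background. Section \ref{sec:spread} contains the Kelley--Meka estimate in the form we need, and Section \ref{sec:popular} proves Theorem \ref{thm:popular}. Section \ref{sec:count} counts solutions in compact groups. Theorems \ref{thm:density}, \ref{thm:partition} and \ref{thm:BCA} are proved in Sections \ref{sec:density}, \ref{sec:partition} and \ref{sec:BCA}. Section \ref{sec:questions} lists what remains open.

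\section{Background}\label{sec:background}

\subsection{Notation}
Compact groups are Hausdorff and abelian, and their characters are continuous. Sets and functions on them are taken to be Baire measurable. We write $m_K$, or simply $dx$, for the Haar probability measure of $K$, and $\mu_E$ for its normalized restriction to a set $E$. The translate of a function is $f_t(x)=f(x+t)$. Groups not said to be compact are discrete, of any cardinality. We freely use that a character of a subgroup extends to the whole group.

\subsection{Lemmas on Bohr sets}

\begin{lemma}\label{lem:bohr}
Let $0<\eta\le1$.
\begin{enumerate}[label=(\roman*)]
\item In a compact group $K$ we have $m_K(B(\Lambda;\eta))\ge(\eta/8)^{|\Lambda|}$.
\item $B(\Lambda;\eta)$ contains a Bohr-$(k,1)$ set with $k\ll|\Lambda|\log(2/\eta)$.
\item A subgroup of index $n$ contains a Bohr-$(k,1)$ set with $k\ll\log n$.
\end{enumerate}
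\end{lemma}

\begin{proof}
For (i), cut the circle into at most $8/\eta$ arcs of length at most $\eta$ and use the pigeonhole principle. For (ii), if $|\chi^{2^j}(x)-1|<1$ for $0\le j\le J$, then $|\arg\chi(x)|<2^{-J}\pi/3$ by induction. For (iii), write the quotient as $\prod\Z/n_i\Z$ and apply (ii) to a faithful character of each factor, with $\eta=1/n_i$.
\end{proof}

\subsection{Invariant means}
We often write $\int f(x)\,d\lambda(x)$ for $\lambda(f)$. Iterated means may not be interchanged, but they do define invariant means on product groups. A bounded function $u$ is \emph{null} if $\nu(|u|)=0$ for every invariant mean $\nu$. A null function stays null on a subgroup of finite index, since a mean on the subgroup can be averaged over coset representatives.

If $\sigma$ is a finite positive regular measure on $\wh G$, then Wiener's lemma (see \cite[Th\'eor\`eme 16]{Go}) states that
\begin{equation}\label{eq:wiener}
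\int\chi(t)\,d\sigma(\chi)=\sum_{\chi\in\wh G}\sigma(\{\chi\})\chi(t)+u(t)\qquad\text{with $u$ null.}
\end{equation}
An invariant mean $\lambda$ defines a Hilbert space $L^2(\lambda)$ on which translations act unitarily. For bounded $f$, the \emph{spectral measure} $\sigma$ of $f$ is defined by $\lambda(f_t\bar f)=\int\chi(t)\,d\sigma(\chi)$. Its mass at $\chi$ is the squared norm of the projection of $f$ onto the $\chi$-eigenspace.

Apply this to the action of a subgroup $G'$, with $\chi=1$. If $f$ is real, $b$ is $G'$-invariant with $|b|\le1$, and $\nu$ is an invariant mean on $G'$, we obtain
\begin{equation}\label{eq:vdc}
|\lambda(bf)|^2\le\int_{G'}\lambda(ff_h)\,d\nu(h).
\end{equation}

An invariant mean is \emph{extremal} if it is an extreme point of the set of invariant means. The value $d^*(A)$ is always attained by an extremal mean. The next lemma is essentially \cite[Lemma 2.1 and Claim 7.2]{GLL}.

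\begin{lemma}\label{lem:folner}
Let $\lambda$ be extremal, and write $\hat f(\chi)=\lambda(f\bar\chi)$. For bounded $f$ and $g$,
\[
\lambda(f_t\bar g)=\sum_\chi\hat f(\chi)\overline{\hat g(\chi)}\chi(t)+u(t)\qquad\text{with $u$ null.}
\]
\end{lemma}

\begin{proof}
Let $\nu$ be an invariant mean. For $0\le g\le1$, the functional $f\mapsto\int\lambda(f_tg)\,d\nu(t)$ is positive, invariant and dominated by $\lambda$. By extremality it equals $\lambda(g)\lambda$. By linearity the same holds for all bounded $g$. Applying this to $f\bar\chi$ and its conjugate, and using \eqref{eq:wiener}, we see that the spectral measure of $f$ has mass $|\hat f(\chi)|^2$ at $\chi$. This gives the case $f=g$, and polarization gives the rest.
\end{proof}

\subsection{Bohr compactification}
We view $G$ as a dense subgroup of its Bohr compactification $bG$. The two groups have the same characters, and homomorphisms extend continuously. On continuous functions on $bG$, every invariant mean on $G$ agrees with the Haar integral. Consequently, for $f:G\to[0,1]$ and an invariant mean $\lambda$, there is $\rho:bG\to[0,1]$ such that
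\begin{equation}\label{eq:rn}
\lambda(f\varphi)=\int_{bG}\rho\varphi\,dm_{bG}\qquad\text{for all continuous }\varphi.
\end{equation}
This is the \emph{Radon--Nikodym density} of $f$ with respect to $\lambda$ \cite[Section 4]{GLL}.

If $\pi:\Gamma\to G$ is surjective, then $\ker\pi$ is dense in the kernel of the extension $b\Gamma\to bG$. Indeed, a character that is trivial on $\ker\pi$ factors through $G$, and hence through $bG$.

\section{Convolutions of functions with no density increment}\label{sec:spread}

The ideas in this section are not new. The almost periodicity argument is due to Croot and Sisask \cite{CS}, Sanders \cite{Sa1}, and Schoen and Sisask \cite{SS}, and it uses a local form of Chang's lemma \cite{Ch}. Unbalancing and sifting are due to Kelley and Meka \cite{KM}; see also \cite{BS,KLM}. We give proofs because we need two different functions on an arbitrary compact group.

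Fix a compact group $K$ and a large parameter $D$, and put $\xi=e^{-D}$. We say that $B(\Lambda;\eta)$ has \emph{complexity at most $h$} if $|\Lambda|\le h$ and $e^{-h}\le\eta\le1$. For Bohr sets $B,B'$ we write $B'\prec B$ if
\[
B'\subset B\qquad\text{and}\qquad m_K(B+B'+B')\le(1+\xi)m_K(B).
\]
In that case $B''\prec B$ for every Bohr set $B''\subset B'$, and in total variation norm
\begin{equation}\label{eq:inv}
\|\mu_{B+t}-\mu_B\|\le2\xi\qquad(t\in B').
\end{equation}
Adapting Bourgain's notion \cite{Bou}, we call $B=B(\Lambda;\eta)$ \emph{regular} if $B(\Lambda;\xi^2\eta)\prec B$.

\begin{lemma}\label{lem:regular}
Every Bohr set of complexity at most $h\le D^2$ contains a regular one of complexity at most $h+1$. Hence, if $B$ is regular of complexity at most $h\le D^2-2D$, there is a regular $B'\prec B$ of complexity at most $h+3D$.
\end{lemma}

\begin{proof}
Consider the radii $\eta_j=\eta/2+2j\xi^2\eta$ for $0\le j\le J=\lfloor\xi^{-2}/4\rfloor$. By Lemma \ref{lem:bohr}(i), some $j<J$ satisfies
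\[
\frac{m_K(B(\Lambda;\eta_{j+1}))}{m_K(B(\Lambda;\eta_j))}\le(16/\eta)^{|\Lambda|/J}\le1+\xi.
\]
Then $B(\Lambda;\eta_j)$ is regular. For the second claim, apply the first to $B(\Lambda;\xi^2\eta)$.
\end{proof}

\begin{lemma}\label{lem:ap}
Let $N\ge2$, and let $D$ be at least a large constant times $\log^4N$. Let $B_1\succ B_2\succ B_3\succ B_4$ be Bohr sets, let $v\le N\mu_{B_1}$ and $u\le N\mu_{B_2}$ be probability measures, and let $S\subset K$. Then there is a set $\Lambda$ of at most $D$ characters such that
\[
(v*u)(S-w)\ge(v*u)(S)-0.01\qquad\text{for all }w\in B_4\cap B(\Lambda;\xi).
\]
\end{lemma}

\begin{proof}
We may replace $S$ by $S\cap(B_1+B_2)$. Put
\[
\varphi(x)=\int1_S(x+y)\,du(y),\qquad\Phi(w)=\int\varphi(x+w)\,dv(x)=(v*u)(S-w).
\]
Choose an integer $\ell\ll\log N$ with $2\cdot4^{-\ell}\sqrt{2N}\le10^{-3}$. Let $\eps=1/(2000\ell)$, and choose $n\ll\log^3N$ with $8e^{-2n\eps^2}\le\eps/N$.

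\emph{Step 1: almost periods.} For $\mathbf y\in K^n$ let $\varphi_{\mathbf y}(x)=\frac1n\sum_i1_S(x+y_i)$. Call $\mathbf y$ \emph{good} if $|\varphi_{\mathbf y}-\varphi|\le\eps$ outside a set of measure $\eps m_K(B_1)/N$. When $\mathbf y\in B_2^n$, both functions vanish outside $B_1+B_2+B_2$, which has measure at most $2m_K(B_1)$. By the inequalities of Hoeffding and Markov, the good tuples have $u^n$-measure at least $1/2$. So they have $\mu_{B_2}^n$-measure at least $N^{-n}/2$.

Since $2n\xi\le N^{-n}/4$, \eqref{eq:inv} and averaging give a tuple $\mathbf y$ for which
\[
T=\{t\in B_3:\mathbf y+(t,\dots,t)\text{ is good}\}
\]
has $\mu_{B_3}(T)\ge N^{-n}/4$. For $t,t'\in T$, compare both $\varphi(x)$ and $\varphi(x+t-t')$ with $\varphi_{\mathbf y}(x+t)$. They differ by at most $2\eps$ outside a set of measure $2\eps m_K(B_1)/N$. Hence $|\Phi(w+t-t')-\Phi(w)|\le4\eps$ for all $w\in K$. It follows that $\Psi=\Phi*(\mu_T*\mu_{-T})^{*\ell}$ satisfies $\|\Psi-\Phi\|_\infty\le4\ell\eps=0.002$.

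By Cauchy--Schwarz and Parseval, $\sum_\chi|\wh\Phi(\chi)|\le\|1_S\|_2\|dv/dm_K\|_2\le\sqrt{2N}$. With $\Spec=\{\chi:|\wh{\mu_T}(\chi)|\ge1/2\}$, we deduce that
\begin{equation}\label{eq:Psi}
|\Psi(w)-\Psi(0)|\le10^{-3}+\sqrt{2N}\sup_{\chi\in\Spec}|\chi(w)-1|.
\end{equation}

\emph{Step 2: the large spectrum.} Let $k\ll\log^4N$ be the least integer exceeding $16\log(8N^n)$. Call a finite set $\Lambda\subset\Spec$ \emph{independent} if $|\wh{\mu_{B_3}}(\prod_{\chi\in\Lambda}\chi^{e_\chi})|\le3^{-k}$ for every nonzero $e\in\{0,\pm1\}^\Lambda$.

Suppose that $\Lambda$ is independent and $|\Lambda|=k$. Choose unimodular $\omega_\chi$ with $\int\omega_\chi\chi\,d\mu_T\ge1/2$, and let $R=\prod_{\chi\in\Lambda}(1+\frac14\re\omega_\chi\chi)$. Expanding the product gives $\int R\,d\mu_{B_3}\le2$, so $\int R\,d\mu_T\le8N^n$. On the other hand, $\log(1+s)\ge s-s^2$ for $|s|\le1/4$, so $\int\log R\,d\mu_T\ge k/16$. This contradicts Jensen's inequality.

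Thus a maximal independent set $\Lambda$ has fewer than $k\le D$ elements. For each $\chi\in\Spec$ there is a product $\psi$ of at most $k$ elements of $\Lambda\cup\Lambda^{-1}$ with $|\wh{\mu_{B_3}}(\chi\psi)|>3^{-k}$. By \eqref{eq:inv}, $|\chi\psi(w)-1|\le2\cdot3^k\xi$ for $w\in B_4$. So on $B_4\cap B(\Lambda;\xi)$ we have
\[
|\chi(w)-1|\le(2\cdot3^k+k)\xi\le10^{-3}/\sqrt{2N}.
\]
With \eqref{eq:Psi}, this gives $|\Phi(w)-\Phi(0)|\le0.006$.
\end{proof}

\begin{proposition}\label{prop:mixing}
Let $M\ge2$, let $D$ be at least a large constant times $\log^8M$, and let $h\le D^2-25D$. Let $B_0\succ B_1$ be regular Bohr sets of complexity at most $h$ and $h+3D$ respectively. Suppose that $F_1,F_2:K\to[0,M]$ satisfy, for $i=1,2$,
\begin{enumerate}[label=(\alph*)]
\item $\|F_i*\mu_B\|_\infty\le1.001$ for $B=B_0$ and for every regular $B\prec B_0$ of complexity at most $h+20D$;
\item $\int F_i\,d\mu_{B_0}\ge0.999$.
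\end{enumerate}
Then the set of $z$ with $\int F_1(x)F_2(x+z)\,d\mu_{B_0}(x)=0$ has $\mu_{B_1}$-measure at most $1/M$.
\end{proposition}

\begin{proof}
Suppose not. Choose regular Bohr sets $B_1\succ B_2\succ B_3\succ B_4\succ B_5$ of complexity at most $h+15D$. Put
\begin{align*}
Q_{ij}(s,t)&=\int F_i(x+s)F_j(x+t)\,d\mu_{B_0}(x),\\
R_{ij}(s,t)&=\int(F_i(x+s)-1)(F_j(x+t)-1)\,d\mu_{B_0}(x).
\end{align*}
By (a), (b) and \eqref{eq:inv},
\begin{align}
|Q_{ij}(s,t)-Q_{ij}(0,t-s)|&\le0.001&&(s\in B_1,\ t\in K),\label{eq:Q1}\\
|Q_{ij}(s,t)-1-R_{ij}(s,t)|&\le0.003&&(s,t\in B_1).\label{eq:Q2}
\end{align}

\emph{Step 1: unbalancing.} Take an even integer $p\ge20$ with $1.98^p\ge2M$ and $p\ll\log M$. For independent uniform $s\in B_2$ and $t\in B_1$, we have $Q_{12}(0,t-s)=0$ with probability at least $1/(2M)$. In that event $|R_{12}(s,t)|\ge0.99$. Therefore
\[
2^{-p}\le\E R_{12}(s,t)^p=\int\Bigl(\E_s\prod_{l=1}^p(F_1(x_l+s)-1)\Bigr)\Bigl(\E_t\prod_{l=1}^p(F_2(x_l+t)-1)\Bigr)d\mu_{B_0}^p(\mathbf x).
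\]
By Cauchy--Schwarz, $\E_{s,t\in B}R_{ii}(s,t)^p\ge2^{-p}$ for $(i,B)=(1,B_2)$ or for $(i,B)=(2,B_1)$. Fix this pair and write $F,Q,R$ for $F_i,Q_{ii},R_{ii}$.

The same expansion shows that every moment $\E_{s,t\in B}R(s,t)^j$ is the integral of a square. So for $q=8p$,
\[
\E_{s,t\in B}(1+R(s,t))^q\ge\binom qp2^{-p}\ge4^{q/8}.
\]
As $4^{1/8}>1.189$, \eqref{eq:Q2} gives $\E_{s,t\in B}Q(s,t)^q\ge1.18^q$.

\emph{Step 2: sifting.} Replacing the law of $t$ by $\mu_B*\mu_{B_3}$ costs at most $2\xi M^{2q}\le1$. Hence some $t_0$ satisfies $\E_{s\in B,t\in B_3}Q(s,t_0+t)^q\ge1.18^q-1$. Let $S=\{z:Q(0,t_0+z)\ge1.1\}$. By \eqref{eq:Q1}, and since $q\ge160$,
\[
\E_{s\in B,t\in B_3}Q(s,t_0+t)^q\bigl(1-100\cdot1_{t-s\notin S}\bigr)\ge1.18^q-1-100\cdot1.11^q>1.
\]
Expanding the $q$-th power, we find $x_1,\dots,x_q$ such that $U(s)=\prod_lF(x_l+s)$ satisfies
\[
\E_{s\in B,t\in B_3}U(s)U(t_0+t)\bigl(1-100\cdot1_{t-s\notin S}\bigr)\ge1.
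\]
Since $0\le U\le M^q$, both $\E_{s\in B}U(s)$ and $\E_{t\in B_3}U(t_0+t)$ are at least $M^{-q}$. Let $v$ and $u$ be the probability measures proportional to $U(-s)\,d\mu_B(s)$ and $U(t_0+t)\,d\mu_{B_3}(t)$. Then $v\le M^{2q}\mu_B$, $u\le M^{2q}\mu_{B_3}$ and $(v*u)(S)\ge0.99$.

\emph{Step 3: a density increment.} Apply Lemma \ref{lem:ap} to $B\succ B_3\succ B_4\succ B_5$ with $N=M^{2q}$, noting that $\log N\ll\log^2M$. Choose a regular $B^*\subset B_5\cap B(\Lambda;\xi)$ of complexity at most $h+17D$. Then
\[
\iint Q(0,t_0+z+w)\,d\mu_{B^*}(w)\,d(v*u)(z)\ge1.1\cdot0.98.
\]
By (a), the inner integral is at most $\|F*\mu_{B^*}\|_\infty\int F\,d\mu_{B_0}\le1.001^2$. This is a contradiction.
\end{proof}

\section{Bohr sets around popular sums}\label{sec:popular}

\begin{proof}[Proof of Theorem \ref{thm:popular}]
We may assume $\delta\le1/2$. Put $L=\log(2/\delta)$ and $\eps=10^{-4}$, and let $D$ be a large constant times $L^8$. Let $X=\{f_1>0\}$, $Y=-\{f_2>0\}$ and $Z=\{f_3>0\}$. Then $f_1*f_2*f_3(w)>0$ if and only if
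\begin{equation}\label{eq:goal}
\iint1_X(x)1_Y(x+z)1_Z(z+w)\,dx\,dz>0,
\end{equation}
and this integral is at least $\delta$ when $w=0$.

\emph{Step 1: choosing the scale.} For a Bohr set $B$ and $z_0\in K$, let $\kappa(z_0,B)$ be the norm of the operator $L^2(Y)\to L^2(X)$ that sends $g$ to
\[
x\mapsto\int g(x+z)1_Z(z)\,d\mu_{z_0+B}(z).
\]
(Functions on $X$ and $Y$ are extended by zero.) We have
\begin{equation}\label{eq:kappa}
\kappa(z_0,B)\le\mu_{z_0+B}(Z)\le1,\qquad\kappa(0,K)\ge\delta.
\end{equation}
Let $\kappa_n$ be the supremum of $\kappa(z_0,B)$ over all $z_0$ and all regular $B$ of complexity at most $25Dn$. This sequence is nondecreasing and lies in $[\delta,1]$, so $\kappa_{n+1}\le(1+\eps)\kappa_n$ for some $n\ll L$. Put $h=25Dn$, so that $h\le D^2-25D$. We can choose $z_0$ and a regular $B_0$ of complexity at most $h$ such that $\kappa=\kappa(z_0,B_0)\ge\delta$ and
\begin{equation}\label{eq:max}
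\kappa(z,B)\le(1+3\eps)\kappa\quad\text{for all $z$ and all regular $B$ of complexity at most }h+25D.
\end{equation}

\emph{Step 2: singular vectors.} The operator defining $\kappa$ is Hilbert--Schmidt with a nonnegative kernel. So there are nonzero $f,g\ge0$ in $L^2$ with
\begin{equation}\label{eq:EL}
\begin{split}
\kappa f(x)&=1_X(x)\int g(x+z)1_Z(z)\,d\mu_{z_0+B_0}(z),\\
\kappa g(y)&=1_Y(y)\int f(y-z)1_Z(z)\,d\mu_{z_0+B_0}(z).
\end{split}
\end{equation}
Put $F_1=f^2$ and $F_2=g^2$. The functions $F_i*\mu_{B_0}$ are continuous. Multiply $f$ and $g$ by the same constant so that the larger of their two maxima is $1$. By \eqref{eq:EL} and Cauchy--Schwarz, $F_1,F_2\le\delta^{-2}$.

The situation is symmetric under $(X,Y,Z,z_0,w)\mapsto(Y,X,-Z,-z_0,-w)$. We may therefore assume that $F_1*\mu_{B_0}(x_0)=1$ for some $x_0$.

\emph{Step 3: there is no density increment.} Let $B$ be as in Proposition \ref{prop:mixing}(a). Take a regular $B'\prec B$ of complexity at most $h+23D$; then $B'\prec B_0$ as well. Write $\bar F_i=F_i*\mu_B$. For any $a\in K$, \eqref{eq:EL} gives
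\[
\kappa\bar F_1(a)=\iint f(x)g(x+z)1_Z(z)\,d\mu_{a+B}(x)\,d\mu_{z_0+B_0}(z).
\]
Replace $\mu_{z_0+B_0}$ by the average of $\mu_{z_1+B'}$ over $z_1\in z_0+B_0$. This costs at most $2\xi\delta^{-2}$. For each $z_1$, insert the condition $x+z\in a+z_1+B$, which costs at most $\xi\delta^{-2}$. What remains is $m_K(B)^{-1}$ times the bilinear form of the operator for $(z_1,B')$, evaluated at $f1_{a+B}$ and $g1_{a+z_1+B}$. Since $3\xi\delta^{-2}\le\eps\kappa$, we obtain
\begin{equation}\label{eq:key}
\kappa\bar F_1(a)\le\int\kappa(z_1,B')\sqrt{\bar F_1(a)\bar F_2(a+z_1)}\,d\mu_{z_0+B_0}(z_1)+\eps\kappa.
\end{equation}
Now $\int\bar F_2(a+z_1)\,d\mu_{z_0+B_0}(z_1)\le\|F_2*\mu_{B_0}\|_\infty\le1$. So \eqref{eq:max} and Cauchy--Schwarz give
\[
\bar F_1(a)\le(1+3\eps)\sqrt{\bar F_1(a)}+\eps,
\]
whence $\bar F_1\le1+9\eps$. The second equation in \eqref{eq:EL} gives the same bound for $\bar F_2$. Thus all translates of $F_1$ and $F_2$ satisfy Proposition \ref{prop:mixing}(a).

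\emph{Step 4: conclusion.} Choose regular $B_0\succ B_1\succ B_2$, with $B_1$ and $B_2$ of complexity at most $h+3D$ and $h+6D$. Apply \eqref{eq:key} with $B=B_0$, $B'=B_1$ and $a=x_0$. It yields $z_1$ with
\[
\kappa(z_1,B_1)\sqrt{F_2*\mu_{B_0}(x_0+z_1)}\ge(1-\eps)\kappa.
\]
By \eqref{eq:kappa}, \eqref{eq:max} and the normalization,
\[
\mu_{z_1+B_1}(Z)\ge(1-\eps)\delta,\qquad F_2*\mu_{B_0}(x_0+z_1)\ge1-8\eps.
\]
So Proposition \ref{prop:mixing} applies to $F_1(x_0+\cdot)$ and $F_2(x_0+z_1+\cdot)$, with $M=\delta^{-2}$. As $F_1$ and $F_2$ vanish outside $X$ and $Y$, it shows that $m_K(X\cap(Y-z))>0$ for all but a proportion $\delta^2$ of $z\in z_1+B_1$.

For $w\in B_2$, the proportion of $z\in z_1+B_1$ with $z+w\in Z$ is at least $(1-\eps)\delta-2\xi>\delta^2$. Hence \eqref{eq:goal} holds on $B_2$. This set has complexity $O(L^9)$, so by Lemma \ref{lem:bohr}(ii) it contains a Bohr-$(O(L^{18}),1)$ set.
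\end{proof}

\begin{corollary}\label{cor:quotient}
Let $\pi:K'\to K$ be a continuous surjective homomorphism of compact groups. Let $f_1,f_2,f_3:K'\to[0,1]$ satisfy $f_1*f_2*f_3(0)\ge\delta>0$. Then $\pi(\{f_1*f_2*f_3>0\})$ contains a Bohr-$(k,1)$ set with $k\ll\log^{18}(2/\delta)$.
\end{corollary}

\begin{proof}
Let $\bar f_j:K\to[0,1]$ be the average of $f_j$ over the fibers of $\pi$, and let $X_j=\{\bar f_j>0\}$. Then $f_j\le1_{X_j}\circ\pi$ almost everywhere, so $1_{X_1}*1_{X_2}*1_{X_3}(0)\ge\delta$. By Theorem \ref{thm:popular}, $\bar f_1*\bar f_2*\bar f_3$ is positive on a Bohr set of the required rank. This function is the fiber average of $f_1*f_2*f_3$.
\end{proof}

\section{Counting solutions in compact groups}\label{sec:count}

We use the following counting form of the corners theorem.

\begin{Oldtheorem}[{\cite[Theorem 7.9]{JLLOS}}]\label{thm:corners}
Let $V$ be a finite abelian group and let $E\subset V\times V$ have density $\alpha>0$. The proportion of $(x,y,t)\in V^3$ with $(x,y),(x+t,y),(x,y+t)\in E$ is at least $\exp(-O(\log^{600}(2/\alpha)))$.
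\end{Oldtheorem}

Put $\Delta(\delta)=\exp(-c_1\log^{600}(2/\delta))$, where $c_1$ is a large absolute constant.

\begin{proposition}\label{prop:count}
Let $\theta_1,\theta_2,\theta_3:V\to K$ be continuous homomorphisms of compact groups, and let $f:K\to[0,1]$ have $\int f\ge\delta>0$. Then
\begin{gather}
\iint f(a)f(a+\theta_1t)f(a+\theta_2t)\,da\,dt\ge\Delta(\delta),\label{eq:three}\\
\iiint f(a)f(a+\theta_1s)f(a+\theta_2t)f(a-\theta_3(s+t))\,da\,ds\,dt\ge\Delta(\Delta(\delta)).\label{eq:four}
\end{gather}
\end{proposition}

\begin{proof}
The left side of \eqref{eq:three} is continuous in $f\in L^1$. So it suffices to prove \eqref{eq:three} when $f$ is a continuous function of finitely many characters and $\int f\ge\delta/2$. Replace $K$ by its image under these characters, and $V$ by its image in $K\times K$ under $(\theta_1,\theta_2)$. Now $V$ is a closed subgroup of a torus, so its Haar measure is a weak$^*$ limit of Haar measures of finite subgroups. We may therefore assume that $V$ is finite.

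For $a\in K$, consider the function $(x,y)\mapsto f(a+\theta_1x+\theta_2y)$ on $V\times V$. Its mean is at least $\delta/4$ for a set of $a$ of measure at least $\delta/4$. For such $a$, it is at least $\delta/8$ on a set of density at least $\delta/8$. Applying Theorem \ref{thm:corners} to this set and integrating in $a$ gives \eqref{eq:three}.

For \eqref{eq:four}, define $F(a,s)=f(a)f(a+\theta_1s)f(a-\theta_3s)$ on $K\times V$. By \eqref{eq:three}, $\int F\ge\Delta(\delta)$. The integrand in \eqref{eq:four} is at least
\[
F(a,s)F(a+\theta_2t,s)F(a-\theta_3t,s).
\]
Now apply \eqref{eq:three} to $F$ and the homomorphisms $t\mapsto(\theta_2t,0)$ and $t\mapsto(-\theta_3t,0)$.
\end{proof}

\section{A correspondence principle and Bohr sets in \texorpdfstring{$\phi_1(A)+\dots+\phi_d(A)$}{the density case}}\label{sec:density}

\begin{proposition}[Correspondence principle]\label{prop:corr}
Let $\theta_1,\theta_2,\theta_3:\Gamma\to H$ be homomorphisms with images of finite index. Let $\lambda$ be an extremal mean on $H$ and $\nu$ an invariant mean on $\Gamma$. Let $f:H\to[0,1]$ have Radon--Nikodym density $\rho$ with respect to $\lambda$. Then for every $g\in\Gamma$, the iterated mean
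\[
I(g)=\iiint f(a)f(a+\theta_1s)f(a+\theta_2t)f(a+\theta_3(g-s-t))\,d\lambda(a)\,d\nu(t)\,d\nu(s)
\]
is equal to
\[
J(g)=\int_{b\Gamma}\int_{b\Gamma}\int_{bH}\rho(a)\rho(a+\theta_1s)\rho(a+\theta_2t)\rho(a+\theta_3(g-s-t))\,da\,dt\,ds.
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the invariant mean on $H\times\Gamma\times\Gamma$ that defines $I(g)$. Write $\ell_1,\ell_2,\ell_3$ for the arguments of the last three factors. Since $\lambda$ is applied first, $\mathcal M(\varphi\circ\ell_j)=\lambda(\varphi)$ for every bounded $\varphi$. The subgroups
\[
\Omega_1=\{(0,0,t)\},\qquad\Omega_2=\{(0,s,0)\},\qquad\Omega_3=\{(0,s,-s)\}
\]
all fix $a$. Moreover, $\Omega_i$ fixes $\ell_i$, and for $j\ne i$ it translates $\ell_j$ through the whole of $H_j=\theta_j(\Gamma)$.

Fix $\eps>0$ and a continuous $P:bH\to[0,1]$ with $\|\rho-P\|_2\le\eps$. Let $e=f-P|_H$. By \eqref{eq:rn} and Parseval, $\sum_\chi|\hat e(\chi)|^2\le\eps^2$.

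Suppose that we replace the factors $f\circ\ell_j$ by $P\circ\ell_j$, one at a time. The error at step $j$ has the form $\mathcal M(bb'\cdot e\circ\ell_j)$, where $|b|,|b'|\le1$ and $b,b'$ are invariant under the two subgroups $\Omega_i$ with $i\ne j$. Two applications of \eqref{eq:vdc} give
\begin{equation}\label{eq:U2}
|\mathcal M(bb'\cdot e\circ\ell_j)|^4\le\iint\lambda\bigl((ee_h)(ee_h)_{h'}\bigr)\,d\nu''(h')\,d\nu'(h)
\end{equation}
for some invariant means $\nu',\nu''$ on $H_j$.

By Lemma \ref{lem:folner}, the inner mean in \eqref{eq:U2} equals $\sum_\chi|\lambda(e_he\bar\chi)|^2$, where $\chi$ runs over the $[H:H_j]$ characters that are trivial on $H_j$. By Lemma \ref{lem:folner} again and Cauchy--Schwarz, $|\lambda(e_he\bar\chi)|$ is at most $\eps^2$ plus a null function of $h$. So \eqref{eq:U2} is at most $[H:H_j]\eps^4$.

After the three replacements, \eqref{eq:rn} turns the mean in $a$ into $\int_{bH}\rho(a)\prod_jP(\ell_j)\,da$. This is a continuous function of $(s,t)\in b\Gamma\times b\Gamma$, so the other two means are Haar integrals. The resulting triple integral is within $3\eps$ of $J(g)$. Let $\eps\to0$.
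\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let
\[
\Gamma=\{(u_1,u_2,u_3)\in H^3:\phi_1(u_1)=\phi_2(u_2)=\phi_3(u_3)\},
\]
with coordinate projections $\theta_j:\Gamma\to H$. The map $\pi=\phi_j\circ\theta_j$ does not depend on $j\in\{1,2,3\}$ and sends $\Gamma$ onto $G_0$. We have $[G:G_0]\le m^3$, so $\theta_j(\Gamma)=\phi_j^{-1}(G_0)$ has finite index in $H$.

Apply Proposition \ref{prop:corr} to $f=1_A$ and an extremal mean with $\lambda(1_A)\ge\delta$. If $g\in\Gamma$ and $J(g)>0$, then there are $a\in A$ and $s,t\in\Gamma$ such that
\[
x_1=a+\theta_1s,\qquad x_2=a+\theta_2t,\qquad x_3=a+\theta_3(g-s-t)
\]
lie in $A$. Put $x_j=a$ for $j\ge4$. Since $\sum\phi_j=0$, we get $\sum\phi_j(x_j)=\pi(g)$. Thus
\begin{equation}\label{eq:contain}
\pi(\{g\in\Gamma:J(g)>0\})\subset\phi_1(A)+\dots+\phi_d(A).
\end{equation}

For $a\in bH$, define $\rho_{j,a}(u)=\rho(a+\theta_ju)$ on $b\Gamma$. The closed subgroup $\theta_j(b\Gamma)$ has finite index in $bH$. Hence $\rho_{j,a}$ is a well-defined element of $L^1(b\Gamma)$ that depends continuously on $a$. It follows that
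\[
\Psi(a,g)=\rho_{1,a}*\rho_{2,a}*\rho_{3,a}(g)
\]
is jointly continuous, and $J(g)=\int\rho(a)\Psi(a,g)\,da$.

By \eqref{eq:four}, $J(0)\ge\delta':=\Delta(\Delta(\delta))$. So $\Psi(a_0,0)\ge\delta'$ for some $a_0$ in the closed support of the measure $\rho\,dm_{bH}$. By continuity, $J$ is positive on the open set $O=\{g\in b\Gamma:\Psi(a_0,g)>0\}$. By Corollary \ref{cor:quotient}, applied to $\pi:b\Gamma\to bG_0$, the set $\pi(O)$ contains a Bohr set $B(\Lambda;1)$ of $bG_0$ with
\[
|\Lambda|\ll\log^{18}(2/\delta')\ll\log^{18\cdot600^2}(2/\delta).
\]

Let $w\in G_0\cap B(\Lambda;1)$. The open set $O$ meets the fiber over $w$, and the points of $\Gamma$ are dense in this fiber. So $w=\pi(g)$ for some $g\in\Gamma\cap O$, and $w$ lies in the sumset by \eqref{eq:contain}. Extending the characters in $\Lambda$ to $G$ gives the first assertion. The second follows from Lemma \ref{lem:bohr}(iii).
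\end{proof}

\begin{remark}\label{rem:compact}
For continuous homomorphisms of compact groups and $A$ of Haar measure $\delta$, the first assertion of Theorem \ref{thm:density} holds with continuous characters and with no hypothesis on the indices. Indeed, $\Gamma$ is then compact, and \eqref{eq:four} provides $a\in A$ such that Corollary \ref{cor:quotient} applies to the functions $u\mapsto1_A(a+\theta_ju)$. This strengthens the density theorem of \cite{LL}.
\end{remark}

\section{Bohr sets in \texorpdfstring{$\phi_1(A_i)+\dots+\phi_d(A_i)$}{the partition case}}\label{sec:partition}

The equation $\phi(x-y)=\psi(z)$ cannot in general be written as $x-y=Tz$. On a group of sequences it can, with $T$ the shift, at the price of working with a decreasing chain of subgroups. The next proposition allows for this.

\begin{proposition}\label{prop:brauer}
Let $T$ be an endomorphism of an abelian group $W$, and let $W_1\supset W_2\supset\cdots$ be subgroups with $T(W_{n+1})\subset W_n$. Let $W=\bigcup_{i=1}^rE_i$, where $r\ge2$. Then there are $i$ and $1\le p<n\le8r^4$ such that
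\[
\{(y,z)\in W_p\times W_n:\ y,\ z,\ y+Tz\in E_i\}
\]
has upper Banach density at least $\exp(-r^{O(1)})$ in $W_p\times W_n$.
\end{proposition}

\begin{proof}
Set
\[
\eps=\frac1{4r^3},\quad N=8r^4,\quad k=\frac{(N+1)^2}{\eps^2},\quad s=r^{c},\quad q=\frac{16ks}{\eps},\quad M_n=\frac{8q^n}{\eps},
\]
where $c$ is a large absolute integer. Since $k\log(sM_N)\ll cr^{18}\log r$, we can choose $c$ so that $(sM_N)^k\le2^s$ and $2^{-s}\le\eps/4$. Fix an invariant mean $\lambda_n$ on each $W_n$.

\emph{Step 1: a sequence of weights.} We construct sets $\Xi_1,\dots,\Xi_N\subset\wh W$, each of size at most $\eps^{-2}$. Given $\Xi_1,\dots,\Xi_{n-1}$, let
\[
\Lambda_n=\{\chi\circ T^j:\chi\in\Xi_1\cup\dots\cup\Xi_{n-1},\ 0\le j\le n\},
\]
so that $|\Lambda_n|\le k$. Let $S_n$ be the set of products of at most $q^n$ elements of $\Lambda_n\cup\Lambda_n^{-1}$, including the empty product. For $n\le N$ define
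\[
b_n=\prod_{\chi\in\Lambda_n}\Bigl(\frac1{M_n}\sum_{j=0}^{M_n-1}\chi^j\Bigr)^s,\qquad w_n=|b_n|^2,\qquad\nu_n(f)=\frac{\lambda_n(fw_n)}{\lambda_n(w_n)}.
\]
Both $b_n$ and $w_n$ are nonnegative combinations of characters, which we call their frequencies. Each frequency is a product of at most $ksM_n=q^{n+1}/2$ elements of $\Lambda_n\cup\Lambda_n^{-1}$.

The factor of $w_n$ belonging to $\chi$ has constant term at least $1/(sM_n)$, by Cauchy--Schwarz. The mean of a character is $0$ or $1$. Therefore
\begin{equation}\label{eq:mass}
\lambda_n(w_n)\ge(sM_n)^{-k}\ge2^{-s}.
\end{equation}
At any point where some $\chi\in\Lambda_n$ has $|\chi-1|\ge4/M_n$, we have $w_n\le4^{-s}$. At all other points, every $\zeta\in S_n$ has $|\zeta-1|\le4q^n/M_n=\eps/2$. Hence
\begin{equation}\label{eq:near1}
\nu_n(|\zeta-1|)\le\eps/2+2\cdot2^{-s}\le\eps\qquad(\zeta\in S_n).
\end{equation}

Choose a color $i_n$ with $\nu_n(1_{E_{i_n}})\ge1/r$, and put $h_n(\zeta)=\nu_n(1_{E_{i_n}}\zeta)$. Let $\Xi_n$ be a maximal $\nu_n$-orthonormal family of characters $\zeta\in\wh W$ with $|h_n(\zeta)|\ge\eps$. Bessel's inequality gives $|\Xi_n|\le\eps^{-2}$, which completes the construction.

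If $|h_n(\zeta)|\ge\eps$, then $\nu_n(\zeta\bar\zeta')\ne0$ for some $\zeta'\in\Xi_n$. So $\zeta\bar\zeta'$ agrees on $W_n$ with the conjugate of a frequency of $w_n$. Thus
\begin{equation}\label{eq:large}
|h_n(\zeta)|\ge\eps\quad\Longrightarrow\quad\zeta\text{ agrees on $W_n$ with an element of }S_{n+1}.
\end{equation}

\emph{Step 2: a repeated color.} Some color $i$ equals $i_n$ for at least $N/r=2/\eps$ values of $n$. Let $p$ be the first of them, and write $E=E_i$. In $L^2(\lambda_p)$, consider the unit vector $b=b_p/\sqrt{\lambda_p(w_p)}$ and the vector $e=1_Eb$. Let $\sigma$ be the spectral measure of $e$ on $\wh{W_p}$. It has total mass at most $1$, and we put
\[
\gamma(t)=\lambda_p(e_t\bar e)=\int\chi(t)\,d\sigma(\chi)\qquad(t\in W_p).
\]
For $p<n\le N+1$, let $\Sigma_n$ be the set of $\chi\in\wh{W_p}$ such that $\chi\circ T$ agrees on $W_n$ with an element of $S_n$. These sets are closed and increase with $n$.

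Since $\Lambda_p\circ T\subset\Lambda_{p+1}$, the vector $b$ is a combination of eigenvectors with eigenvalues in $\Sigma_{p+1}$. Also $\langle e,b\rangle=\nu_p(1_E)\ge1/r$. Hence $\sigma(\Sigma_n)\ge r^{-2}$ for all $n>p$. There are at least $1/\eps$ values $n>p$ with $i_n=i$, and we fix one for which $\sigma(\Sigma_{n+1}\setminus\Sigma_n)\le\eps$.

\emph{Step 3: the count.} Let $\sigma'$ be the image of $\sigma$ under $\chi\mapsto\chi\circ T|_{W_n}$. By \eqref{eq:wiener} on $W_n$,
\[
\nu_n(1_E\cdot\gamma\circ T)=\sum_{\zeta\in\wh{W_n}}\sigma'(\{\zeta\})h_n(\zeta).
\]
The restrictions of elements of $S_n$ carry mass $\sigma(\Sigma_n)$, and for them $\re h_n\ge1/r-\eps$ by \eqref{eq:near1}. By \eqref{eq:large}, the other $\zeta$ with $|h_n(\zeta)|\ge\eps$ carry mass at most $\sigma(\Sigma_{n+1}\setminus\Sigma_n)\le\eps$. The remaining terms contribute at most $\eps$ in absolute value. Therefore
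\[
|\nu_n(1_E\cdot\gamma\circ T)|\ge(1/r-\eps)r^{-2}-2\eps\ge\eps.
\]
Since $|b_p|\le1$ and $w_n\le1$, \eqref{eq:mass} now gives
\[
\iint1_E(z)1_E(y)1_E(y+Tz)\,d\lambda_p(y)\,d\lambda_n(z)\ge\eps\lambda_p(w_p)\lambda_n(w_n)\ge\eps4^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
We may assume $r\ge2$, by allowing an empty class. Let $\psi=-\sum_{j\notin S}\phi_j$. Let $W$ be the group of all sequences $z=(z_0,z_1,\dots)$ in $G$, let $T$ be the left shift, and put
\[
W_n=\{z\in W:\phi_1(z_{l+1})=\psi(z_l)\text{ for }0\le l<n\},\qquad E_i=\{z\in W:z_0\in A_i\}.
\]
The groups $V_n=\{z_0:z\in W_n\}$ satisfy $V_0=G$ and $V_{n+1}=\psi^{-1}(\phi_1(V_n))$. By induction, $[G:V_n]\le m^n$.

Proposition \ref{prop:brauer} gives a color $i$, a group $H=W_p\times W_n$ with $p<n\le8r^4$, and a set $A\subset H$ with $d^*(A)\ge\exp(-r^{O(1)})$, such that $y_0$, $z_0$ and $y_0+z_1$ lie in $A_i$ for all $(y,z)\in A$. Define homomorphisms $\ell_j:H\to G$ by
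\[
\ell_j(y,z)=\begin{cases}y_0+z_1&\text{if }j=1,\\ y_0&\text{if }j\in S\setminus\{1\},\\ z_0&\text{if }j\notin S.\end{cases}
\]
Then $\ell_j(A)\subset A_i$ and $\ell_j(H)\supset V_n$ for all $j$, and
\[
\sum_j\phi_j(\ell_j(y,z))=\sum_{j\in S}\phi_j(y_0)+\phi_1(z_1)-\psi(z_0)=0.
\]
For $j\le3$, the image of $\phi_j\circ\ell_j$ has index at most $m^{n+1}$. By Theorem \ref{thm:density}, the set $\sum_j\phi_j(\ell_j(A))$ contains a Bohr-$(k,1)$ set with $k\ll r^{O(1)}+r^4\log m$. This set is contained in $\sum_j\phi_j(A_i)$.
\end{proof}

\section{Bohr sets in \texorpdfstring{$B+C+A_i$}{B+C+Ai}}\label{sec:BCA}

The reduction to a compact group plays the role of \cite[Proposition 9.6]{GLL}. We derive it from Lemma \ref{lem:folner}, so that $G$ need not be countable.

\begin{proof}[Proof of Theorem \ref{thm:BCA}]
Choose an extremal mean $\lambda$ with $\lambda(1_B)=d^*(B)$ and an invariant mean $\nu$ with $\nu(1_C)=d^*(C)$. Let $\rho_B$ and $\rho_i'$ be the Radon--Nikodym densities of $1_B$ and $1_{-A_i}$ with respect to $\lambda$. Let $\rho_C$ be that of $1_C$ with respect to $\nu$. Put $\rho_i(x)=\rho_i'(-x)$, so that $\sum_i\rho_i=1$ almost everywhere.

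By Lemma \ref{lem:folner}, the function $t\mapsto\int1_B(x)1_{-A_i}(x+t)\,d\lambda(x)$ differs by a null function from $t\mapsto\int_{bG}\rho_B(x)\rho_i'(x+t)\,dx$, which is continuous on $bG$. So by \eqref{eq:rn}, for every $w\in G$,
\[
\iint1_C(y)1_B(x)1_{A_i}(w-x-y)\,d\lambda(x)\,d\nu(y)=\rho_B*\rho_C*\rho_i(w).
\]
Thus $w\in B+C+A_i$ whenever the right side is positive. The values $\rho_B*\rho_C*\rho_i(0)$ sum to $d^*(B)d^*(C)$, so one of them is at least $d^*(B)d^*(C)/r$. Apply Theorem \ref{thm:popular} for this $i$.
\end{proof}

\section{Open questions}\label{sec:questions}

Our exponents are surely far from the truth. For $G=\mathbb F_2^n$ and four summands, the following question contains the polynomial Bogolyubov conjecture; see \cite{HKL}.

\begin{question}
What is the least admissible $c_0$ in Theorem \ref{thm:density}? Can the rank in Theorem \ref{thm:partition} be linear in $r$?
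\end{question}

In the proof of the first assertion of Theorem \ref{thm:density}, finite index is used only to pass to the Bohr compactification. Remark \ref{rem:compact} suggests that it may be unnecessary.

\begin{question}
Does the inclusion $\sum_j\phi_j(A)\supset G_0\cap B(\Lambda;1)$ hold in discrete groups, with $|\Lambda|$ bounded in terms of $\delta$, when $G_0$ has infinite index?
\end{question}

Finally, Theorem \ref{thm:partition} with only two images of finite index would include a positive answer to Katznelson's question. Our method needs a third summand and makes no progress on that problem.

\end{document}
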